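\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\F}{\mathfrak{F}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Local Characterizations of Radicals of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Fitting pseudovariety $\F$ such that, for every $n$, some finite group outside $\F$ has all its $n$-generator subgroups in $\F$. Consequently the $\F$-radical is not characterized by implicit operations in two variables, or in any finite number of variables. This answers a question of Almeida, Margolis, Steinberg and Volkov. We also prove that two variables do suffice for every Fitting pseudovariety of solvable groups, and for every product of extension-closed pseudovarieties.
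\end{abstract}
\maketitle

\section{Introduction}

A \emph{pseudovariety} is a nonempty class of finite groups closed under subgroups, quotients and finite direct products. It is \emph{Fitting} if it is also closed under products of normal subgroups. Our first result is the following.

\begin{thm}\label{A}
There is a Fitting pseudovariety $\F$ with the following property: for every $n$ there is a finite group that does not belong to $\F$, although all of its $n$-generator subgroups do.
\end{thm}

If $\F$ is a Fitting pseudovariety, then each finite group $G$ has a largest normal subgroup $G_\F$ belonging to $\F$, its \emph{$\F$-radical}. An element $x\in G$ is \emph{locally $\F$-radical} if $x\in\gen{x,y}_\F$ for all $y\in G$. Equivalently, $\gen{x^{\gen y}}\in\F$ for all $y\in G$. Every element of $G_\F$ has this property, and one may ask whether
\begin{equation}\tag{$*$}\label{star}
\text{in every finite group $G$, the locally $\F$-radical elements lie in $G_\F$.}
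\end{equation}
For nilpotent groups, \eqref{star} follows from Baer's theorem \cite{Baer}. For solvable groups it is a theorem of Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS}. For solvable groups of Fitting height at most $k$ it was proved by G\'allego, Hauck, Kazarin, Mart\'inez-Pastor and P\'erez-Ramos \cite[Corollary 1.13]{GHKMP}. See \cite{GHKMP,GKP} for the general problem of comparing local and global radical properties.

Almeida, Margolis, Steinberg and Volkov \cite{AMSV} studied this problem in profinite terms. A subset $W$ of the free profinite group of rank $r$ is an \emph{$r$-ary characterization} of the $\F$-radical if, for every finite group $G$,
\[
G_\F=\{x\in G : w(x,y_2,\dots,y_r)=1 \text{ for all } w\in W \text{ and } y_2,\dots,y_r\in G\}.
\]
They obtained binary characterizations for extension-closed pseudovarieties, and treated products of pseudovarieties at the cost of extra variables. Their work raises the question whether every Fitting pseudovariety has a binary characterization. This is equivalent to asking whether \eqref{star} always holds (Lemma~\ref{binary}).

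Theorem~\ref{A} shows that the answer is negative, and remains so however many variables are allowed. It also shows that the Baer--Suzuki theorem and its solvable analogue for four conjugates \cite{FGG,GGKP} do not extend to all Fitting pseudovarieties.

\begin{corollary}\label{negative}
Let $\F$ be as in Theorem~\ref{A} and let $r\geq1$.
\begin{enumerate}
\item The $\F$-radical has no $r$-ary characterization.
\item Some finite group $G$ has a conjugacy class outside $G_\F$ any $r$ elements of which generate a group in $\F$.
\end{enumerate}
\end{corollary}

For products of extension-closed pseudovarieties, on the other hand, no extra variables are needed. Recall that the product $\A\X$ consists of the groups having a normal subgroup in $\A$ with quotient in $\X$.

\begin{thm}\label{B}
If $\E_1,\dots,\E_n$ are extension-closed pseudovarieties, then $\F=\E_1\cdots\E_n$ satisfies \eqref{star}.
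\end{thm}

For example, given sets of primes $\pi_1,\dots,\pi_n$, an element $x$ lies in $O_{\pi_1,\dots,\pi_n}(G)$ if and only if it lies in $O_{\pi_1,\dots,\pi_n}(\gen{x,y})$ for every $y\in G$. Theorem~\ref{B} also settles the question for all classes of solvable groups.

\begin{corollary}\label{solvable}
Every subgroup-closed Fitting class $\F$ of solvable groups satisfies \eqref{star}. In particular, its radical has a binary characterization.
\end{corollary}

The proof of Theorem~\ref{A} does not use the Classification of Finite Simple Groups. The proof of Theorem~\ref{B} needs it only when $G$ is not solvable. That proof compares the lifts of a generator with the members of a conjugacy class of complements. Counting of this kind goes back to Gasch\"utz \cite{Ga}, and was applied to radicals in \cite{FGG}.

Groups are finite unless stated otherwise. For a pseudovariety $\X$, we write $G^\X$ for the smallest normal subgroup of $G$ with quotient in $\X$. We use the following elementary facts freely. Residuals are preserved by epimorphisms, and $H^\X\leq G^\X$ if $H\leq G$. If $\X$ is Fitting and $G=AB$ with $A,B\unlhd G$, then $G^\X=A^\X B^\X$. Hence a product of Fitting pseudovarieties is a Fitting pseudovariety. If $\X$ is extension-closed, then it is Fitting, and $G^\X$ has no nontrivial quotient in $\X$.

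\section{Proof of Theorem A}

Let $T$ be a nonabelian simple group. By the \emph{factors} of a direct power of $T$ we mean its simple direct factors. Let $\D$ be an extension-closed pseudovariety that contains every proper subgroup of $T$ but not $T$. Define $\PP(T,\D)$ to be the class of groups $G$ such that $G^\D$ is a direct power of $T$, possibly trivial.

\begin{lemma}\label{base}
The class $\PP(T,\D)$ is a Fitting pseudovariety. If $H\leq G\in\PP(T,\D)$, then each factor of $H^\D$ is a full diagonal subgroup of the product of a set of factors of $G^\D$, called its \emph{support}. Distinct factors have disjoint supports.
\end{lemma}

\begin{proof}
Direct powers of $T$ are closed under quotients and normal products, and hence so is $\PP(T,\D)$. The group $H^\D\leq G^\D$ has no nontrivial quotient in $\D$. So its projection to each factor of $G^\D$ is trivial or surjective. A subdirect product of copies of $T$ is a direct product of full diagonal subgroups with disjoint supports.
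\end{proof}

These classes already give a small counterexample to \eqref{star}.

\begin{theorem}\label{small}
Let $\D$ be the class of groups whose nonabelian composition factors are all isomorphic to $A_5$, and let $\F=\PP(A_6,\D)$. There are a group $G=2^4{:}S_6$ and an element $x\notin G_\F$ such that $\gen{x,y}\in\F$ for all $y\in G$.
\end{theorem}

\begin{proof}
Let $U=\mathbb F_2^6/\gen{(1,\dots,1)}$, and let $V=[U,S_6]$ be the image of the vectors of even weight. Put $G=V\rtimes S_6\leq U\rtimes S_6$ and $x=(1\,2)$. Then $\gen{x^G}=G$ and $G^\D=V\rtimes A_6$, so $x\notin G_\F$.

Let $y\in G$. If $\gen{x,y}V\neq G$, then the image of $\gen{x,y}$ in $S_6$ does not contain $A_6$, so $\gen{x,y}\in\D\subseteq\F$. Suppose that $\gen{x,y}V=G$. We have $|C_U(x)|=16$ and $C_U(S_6)=0$. Hence the groups $S_6^u$ with $u\in C_U(x)$ are $16$ distinct complements to $V$ in $G$, all containing $x$. Each meets $yV$ in a single element, and is generated by that element and $x$. These $16$ elements are therefore distinct, and one of them is $y$. Thus $\gen{x,y}\cong S_6\in\F$.
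\end{proof}

To prove Theorem~\ref{A} we use a simple group with nonabelian outer automorphism group. For the rest of this section,
\[
T=\mathrm{PSU}_3(5),\qquad S=\mathrm{PSL}_2(13).
\]
We need only the following facts \cite{Atlas}: $\Out(T)\cong S_3$; the order of $T$ is prime to $13$ and larger than $|S|$; every proper subgroup of $S$ is solvable; and $S$ has a subgroup isomorphic to $S_3$.

Let $\K$ be the class of groups whose nonabelian composition factors are sections of $T$. Let $\D$ be the class of groups whose nonabelian composition factors are isomorphic to $S$ or to proper sections of $T$. Both are extension-closed pseudovarieties, $S\notin\K$, and $T\notin\D$. Put $\PP=\PP(T,\D)$.

Let $G\in\PP$ and let $U$ be a factor of $G^\D$. Write $\Delta(G,U)$ for the orbit of $U$ under $G^\K$, and define
\[
\Gamma(G,U)=\text{the image of $G^\K$ in }\ \Out\Bigl(\prod_{V\in\Delta(G,U)}V\Bigr).
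\]
The group $\Gamma=\Gamma(G,U)$ is perfect and acts transitively on $\Delta=\Delta(G,U)$. For $V\in\Delta$, the stabilizer $\Gamma_V$ has a natural homomorphism to $\Out(V)$.

We call $\Gamma$ \emph{admissible} if either $\Gamma=1$, or there is a prime $p\geq5$ such that $P=O_p(\Gamma)$ satisfies the following two conditions:
\begin{enumerate}
\item[(a)] $\Gamma/P\cong S$;
\item[(b)] if $\Sigma\leq\Gamma$ and $\Sigma P=\Gamma$, then $\Sigma_V\to\Out(V)$ is surjective for every $V\in\Delta$.
\end{enumerate}
We call an admissible group $\Gamma$ \emph{bounded} if $\Gamma=1$ or $|P|\leq p^p$. Note that if a perfect group satisfies (a), then all of its proper normal subgroups lie in $P$.

Let $\F$ be the class of all $G\in\PP$ such that every $\Gamma(G,U)$ is admissible and bounded.

\begin{lemma}\label{sub}
Let $H\leq G\in\PP$, let $U^*$ be a factor of $H^\D$, and let $U$ lie in its support. Suppose that $\Gamma=\Gamma(G,U)$ is admissible, and let $\Sigma$ be the image of $H^\K$ in $\Gamma$. Then $\Gamma^*=\Gamma(H,U^*)$ is admissible. If $\Gamma^*\neq1$, the same prime $p$ serves for $\Gamma$ and $\Gamma^*$, and $O_p(\Gamma^*)$ is a quotient of $\Sigma\cap O_p(\Gamma)$.
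\end{lemma}

\begin{proof}
Each $V^*\in\Delta(H,U^*)$ has some $V\in\Delta(G,U)$ in its support. If $h\in H$ normalizes $V$, then it normalizes $V^*$, because supports are disjoint. The projection $V^*\to V$ is then an $h$-equivariant isomorphism. So the kernel of $H^\K\to\Sigma$ induces inner automorphisms on every $V^*$, and $\Gamma^*$ is a quotient of $\Sigma$.

We may assume that $\Gamma^*\neq1$. Put $P=O_p(\Gamma)$. The group $\Sigma$ is perfect and nontrivial, and the proper subgroups of $S$ are solvable, so $\Sigma P=\Gamma$. The kernel of $\Sigma\to\Gamma^*$ therefore lies in $\Sigma\cap P$. Thus $\Gamma^*$ satisfies (a), and $O_p(\Gamma^*)$ is the image of $\Sigma\cap P$.

Let $\Theta^*$ be a supplement to $O_p(\Gamma^*)$ in $\Gamma^*$. Its inverse image $\Theta$ in $\Sigma$ satisfies $\Theta P=\Gamma$. With $V$ and $V^*$ as above, $\Theta_V$ maps onto $\Out(V)$. Hence $\Theta^*_{V^*}$ maps onto $\Out(V^*)$, which proves (b).
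\end{proof}

\begin{lemma}\label{fitting}
The class $\F$ is a Fitting pseudovariety.
\end{lemma}

\begin{proof}
Lemma~\ref{sub} shows that $\F$ is closed under subgroups. If $\overline G$ is a quotient of $G\in\F$, then each factor of $\overline G^{\D}$ is the image $\overline U$ of a factor $U$ of $G^\D$. The quotient map identifies $\Gamma(G,U)$, together with its action, with $\Gamma(\overline G,\overline U)$. Thus $\overline G\in\F$.

It remains to consider $G=G_1G_2$, where $G_1,G_2\in\F$ are normal in $G$. By Lemma~\ref{base}, $G\in\PP$. Fix a factor $U$ of $G^\D$, and put $\Delta=\Delta(G,U)$ and $\Gamma=\Gamma(G,U)$. We may assume that $\Gamma\neq1$. Let $\Gamma_i$ be the image of $G_i^\K$ in $\Gamma$. Then $\Gamma_i$ is a perfect normal subgroup of $\Gamma$, and $\Gamma=\Gamma_1\Gamma_2$.

If $U\not\leq G_i$, then $G_i$ centralizes the minimal normal subgroup $\gen{U^G}$, and so $\Gamma_i=1$. Therefore, if $\Gamma_i\neq1$, every member of $\Delta$ is a factor of $G_i^\D$. If $\Gamma_i=\Gamma$, then $\Delta$ is a single $G_i^\K$-orbit and $\Gamma=\Gamma(G_i,U)$ is admissible and bounded. So we may assume that $\Gamma_1$ and $\Gamma_2$ are both proper, and hence both nontrivial. We shall obtain a contradiction.

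The orbits of $\Gamma_i$ on $\Delta$ are permuted transitively by $\Gamma$. Thus $\Gamma_i$ is a subdirect product of the groups $\Gamma(G_i,V)$ with $V\in\Delta$. These are all isomorphic, so they are nontrivial and admissible for the same prime $p_i$. Put $P_i=O_{p_i}(\Gamma_i)$. Then $\Gamma_i/P_i$ is a direct power of $S$.

We claim that $\Gamma_i/P_i\cong S$. The group $\Gamma/P_1P_2$ is a product of two normal direct powers of $S$, so it is a direct power of $S$. Also $\Gamma_i\cap P_1P_2=P_i$. It follows that every normal subgroup of $\Gamma_i$ containing $P_i$ is normal in $\Gamma$. Apply this to the kernels of the maps
\[
\Gamma_i\longrightarrow\Gamma(G_i,V)/O_{p_i}(\Gamma(G_i,V))\cong S\qquad(V\in\Delta).
\]
These kernels are conjugate in $\Gamma$, so they coincide. Their intersection is $P_i$, and the claim follows.

Since $\Gamma_2\neq\Gamma$, the group $\Gamma_1\cap\Gamma_2$ is a proper normal subgroup of $\Gamma_1$. It therefore lies in $P_1$, and
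\[
[(\Gamma_1)_U,(\Gamma_2)_U]\leq (P_1)_U .
\]
The right side has trivial image in $\Out(U)\cong S_3$, because $p_1\geq5$. But by (b), both $(\Gamma_1)_U$ and $(\Gamma_2)_U$ map onto $\Out(U)$, which is nonabelian. This is the required contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{A}.

\begin{lemma}\label{example}
For every $n\geq1$ there is a group $G\notin\F$ all of whose $n$-generator subgroups lie in $\F$.
\end{lemma}

\begin{proof}
Choose a prime $p>n|S|$. Let $\Omega$ be the set of cosets in $S$ of a subgroup $S_0\cong S_3$. Inducing an isomorphism $S_0\to\Out(T)$ gives an embedding
\[
S\leq\Out(T)\wr\Sym(\Omega)=\Out(T^\Omega),
\]
in which the stabilizer $S_\omega$ of each $\omega\in\Omega$ maps isomorphically onto the outer automorphism group of the corresponding factor.

Let $E$ be an elementary abelian group of order $p^p$, written additively, and put $\Delta=\Omega\times E$. Embed $S$ in $\Out(T^\Delta)$ by letting it act in the above way on each $T^{\Omega\times\{e\}}$. Let a function $f\in E^\Omega$ act by permuting coordinates, via $(\omega,e)\mapsto(\omega,e+f(\omega))$. This embeds $E^\Omega\rtimes S$ in $\Out(T^\Delta)$. Put
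\[
P=\Bigl\{f\in E^\Omega:\sum_\omega f(\omega)=0\Bigr\},\qquad\Gamma=P\rtimes S,
\]
and let $G$ be the inverse image of $\Gamma$ in $\Aut(T^\Delta)$.

As $\Gamma\in\D$, we have $G^\D=T^\Delta$, so $G\in\PP$. As $p\nmid|S|$, we have $P=[E^\Omega,S]=[P,S]$. Hence $\Gamma$ is the normal closure of $S$, and $\Gamma^\K=\Gamma$. Moreover $\Gamma$ is transitive on $\Delta$. Therefore $\Gamma(G,U)=\Gamma$ for every factor $U$ of $G^\D$.

We check that $\Gamma$ is admissible. Condition (a) is clear. Suppose that $\Sigma P=\Gamma$, and let $\omega\in\Omega$. By the Schur--Zassenhaus theorem, $\Sigma\cap PS_\omega$ has a subgroup $J$ that maps isomorphically onto $S_\omega$ modulo $P$. The group $PS_\omega$ induces a $p$-group of permutations of $\{\omega\}\times E$, so $J$ fixes this set pointwise. Thus every element of $J$ has the form $fs$ with $s\in S_\omega$ and $f(\omega)=0$. On each factor indexed by $\{\omega\}\times E$, it induces the same outer automorphism as $s$. This proves (b).

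Since $|P|=|E|^{|\Omega|-1}>p^p$, we have $G\notin\F$. Now let $H$ be an $n$-generator subgroup of $G$, with image $\overline H$ in $\Gamma$. Then $\overline H\cap P$ has index at most $|S|$ in $\overline H$. By Schreier's theorem it is generated by at most $n|S|$ elements, so $|\overline H\cap P|\leq p^p$. Lemma~\ref{sub} now shows that every $\Gamma(H,U^*)$ is admissible and bounded. Thus $H\in\F$.
\end{proof}

The groups just constructed have trivial Fitting subgroup. So Theorem~\ref{A} also holds for the saturated Fitting pseudovariety $\mathfrak N\F$, where $\mathfrak N$ is the class of nilpotent groups.

\section{Proof of Theorem B}

We begin by listing the results on simple groups that we need. Write $\pi(T)$ for the set of primes dividing $|T|$.

\begin{theorem}\label{quoted}
Let $T$ be a nonabelian simple group, identified with $\Inn(T)$.
\begin{enumerate}
\item[(i)] {\rm(\cite{GK})} If $T\leq G\leq\Aut(T)$ and $1\neq x\in G$, then $T\leq\gen{x,y}$ for some $y\in G$.
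\item[(ii)] {\rm(\cite{MQR})} If $a,b\in\Aut(T)$, then $T\leq\gen{as,bt}$ for at least $\frac{53}{90}|T|^2$ pairs $(s,t)\in T\times T$.
\item[(iii)] {\rm(\cite{Potter})} An automorphism of $T$ inverts at most $\frac4{15}|T|$ elements.
\item[(iv)] {\rm(see \cite{GLS})} The group $\Out(T)$ has a solvable normal $\pi(T)$-subgroup with cyclic quotient.
\end{enumerate}
\end{theorem}

In \cite{MQR}, part (ii) is stated as a bound on the probability that two elements generate $\gen{a,b}T$, given that they generate it modulo $T$. The two forms are equivalent, since the number of generating lifts does not depend on the generating pair being lifted \cite{Ga}. In (iv), $\Out(T)$ is a $2$-group unless $T$ is of Lie type. For Lie type, use \cite[Theorem 2.5.12]{GLS}: the primes arising from diagonal and graph automorphisms divide $|T|$, and the field automorphisms form a cyclic group.

\begin{lemma}\label{count}
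Let a group $H$ act on a finite set $\Lambda$, let $N\unlhd H$ be transitive on $\Lambda$, and let $x,y\in H$. The proportion of $v\in N$ for which $\gen{x,yv}$ has a fixed point is at most the proportion of points of $\Lambda$ fixed by $x$.
\end{lemma}

\begin{proof}
A given point is fixed by $yv$ for exactly $|N|/|\Lambda|$ elements $v\in N$. Sum over the fixed points of $x$.
\end{proof}

In the next two lemmas, $G$ has a unique minimal normal subgroup $N=T_1\times\dots\times T_k$, where each $T_i$ is isomorphic to the nonabelian simple group $T$. Thus $C_G(N)=1$. The element $x\in G$ is assumed not to normalize every $T_i$.

\begin{lemma}\label{good}
Suppose that $G=\gen{x,y}N$. For at least $\frac{53}{90}|N|$ elements $v\in N$, the group of automorphisms of $T_1$ induced by $N_{\gen{x,yv}}(T_1)$ contains $\Inn(T_1)$.
\end{lemma}

\begin{proof}
Form the graph on $\{1,\dots,k\}$ with an $x$-edge from $i$ to $i^x$ and a $y$-edge from $i$ to $i^y$, for each $i$. It is connected. Let $c\leq k-1$ be the number of cycles of $x$. Choose a spanning tree that contains all but one edge of each $x$-cycle. The tree has $c-1$ $y$-edges, so there are $k-c+1\geq2$ $y$-edges outside it. Let $e_1,e_2$ be two of these, ending at the distinct vertices $m_1,m_2$. For $r=1,2$, choose a closed path at the vertex $1$ that crosses $e_r$ once and otherwise stays in the tree.

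Let $v=(v_1,\dots,v_k)\in N$. Attach to the $x$-edge starting at $i$ the isomorphism $t\mapsto t^x$ defined on $T_i$. Attach to the $y$-edge from $i$ to $m$ the isomorphism $t\mapsto t^{yv}=t^{yv_m}$ from $T_i$ to $T_m$. Composing these maps and their inverses along the two paths gives automorphisms $\alpha_1,\alpha_2$ of $T_1$, both induced by elements of $\gen{x,yv}$.

Fix $v_m$ for all $m\neq m_1,m_2$. Then $\alpha_r$ depends only on $v_{m_r}$, and it runs once through a coset of $\Inn(T_1)$ as $v_{m_r}$ runs through $T_{m_r}$. Now apply Theorem~\ref{quoted}(ii).
\end{proof}

\begin{lemma}\label{diag}
Let $N<E\unlhd G$. Let $\Lambda$ be the set of complements $C$ to $N$ in $E$ such that $N_C(T_i)=C_C(T_i)$ for all $i$, and suppose that $\Lambda\neq\emptyset$. Then $N$ is transitive on $\Lambda$, and $x$ fixes at most $\frac4{15}|\Lambda|$ points.
\end{lemma}

\begin{proof}
Let $C,C'\in\Lambda$, and let $c\mapsto c'$ be the isomorphism $C\to C'$ with $cN=c'N$. Choose a representative $T_i$ of each $E$-orbit on the factors. If $T_i^c=T_m$, then the maps $t\mapsto t^c$ and $t\mapsto t^{c'}$ from $T_i$ to $T_m$ depend only on $m$. They differ by conjugation by some $u_m\in T_m$, and $u_i=1$. Put $u=(u_1,\dots,u_k)$. For every $c\in C$, the elements $c^u$ and $c'$ act in the same way on each representative $T_i$. Since $c\mapsto c^u$ and $c\mapsto c'$ are homomorphisms, the two elements act in the same way on every factor. Thus $C^u=C'$, and $N$ is transitive.

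The $E$-orbits on the factors all have the same length. This length exceeds $1$, since otherwise $C$ would centralize $N$ and $E$ would equal $N$.

We may assume that $x$ fixes $C$. The stabilizer of $C$ in $N$ is $Z=C_N(C)$, and $x$ normalizes $Z$. Use $C$ to identify the factors in each $E$-orbit with $T$. Then $Z$ consists of the elements whose coordinates are constant on each orbit. For $u\in N$, the element $x$ fixes $C^u$ if and only if $w=u^xu^{-1}$ lies in $Z$. In coordinates,
\[
w_i=u_{i^*}^{\alpha_i}\,u_i^{-1},
\]
where $T_{i^*}^x=T_i$ and the $\alpha_i$ are fixed automorphisms of $T$.

Choose $i$ with $i^*\neq i$, and choose $m\neq i$ in the same $E$-orbit. It is enough to show that $w_i=w_m$ with probability at most $\frac4{15}$ when $u$ is uniformly distributed in $N$. If $\{i,i^*\}\neq\{m,m^*\}$, then one of $u_i,u_{i^*}$ does not occur in $w_m$, and the probability is $1/|T|$. Otherwise $x$ interchanges $T_i$ and $T_m$. Since $x$ normalizes $Z$, we then have $\alpha_i=\alpha_m$. The equation $w_i=w_m$ says that this automorphism inverts $u_i^{-1}u_m$, and Theorem~\ref{quoted}(iii) applies.
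\end{proof}

We now turn to Theorem~\ref{B}. The empty product is taken to be the class of trivial groups, which satisfies \eqref{star}. Let $(G,\F,x)$ be a counterexample with $|G|$ minimal and, subject to that, with $n$ minimal. Put
\[
M=\gen{x^G},\qquad X(y)=\gen{x^{\gen y}}\quad(y\in G).
\]
Then $M\notin\F$, while $X(y)\in\F$ for all $y$.

The hypothesis on $x$ passes to quotients and to subgroups containing $x$. So $\gen{x^H}\in\F$ whenever $x\in H<G$, and the image of $M$ in every proper quotient of $G$ lies in $\F$. It follows that $G$ has a unique minimal normal subgroup $N$, and that $N\leq M$. Also $N\notin\E_1$, since otherwise $M\in\E_1\F=\F$.

\begin{lemma}
$N$ is nonabelian.
\end{lemma}

\begin{proof}
Suppose that $N$ is a $p$-group. Then every group in $\E_1$ has order prime to $p$. Put $\X=\E_2\cdots\E_n$ and $D(y)=X(y)^\X$, so that $D(y)\in\E_1$ for all $y$. Since $M\notin\X$, the minimality of $n$ gives an element $y$ with $D=D(y)\neq1$.

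Let $L=M^\X N$. Then $D\leq L$, and $L/N\in\E_1$. Thus $N$ is a central Sylow $p$-subgroup of $C_L(N)$, and $C_L(N)=N\times O_{p'}(C_L(N))$. The uniqueness of $N$ forces $C_L(N)=N$. In particular, $[D,N]\neq1$.

Let $\Lambda$ be the set of complements to $N$ in $DN$. The group $\gen{x,y}N$ acts on $\Lambda$, and $N$ is transitive by the Schur--Zassenhaus theorem. For each $v\in N$ we have $D(yv)N=DN$, and $D(yv)$ is a $p'$-group. So $D(yv)$ is a point of $\Lambda$ fixed by $\gen{x,yv}$. By Lemma~\ref{count}, $x$ acts trivially on $\Lambda$. Hence so do $X(y)$ and its subgroup $D$. But a complement normalized by $D$ must equal $D$. Therefore $D\unlhd DN$ and $[D,N]=1$, a contradiction.
\end{proof}

This completes the proof when $G$ is solvable. In general, write $N=T_1\times\dots\times T_k$ with each $T_i\cong T$ nonabelian simple. Let $j$ be the least index with $T\in\E_j$, and put $j=n+1$ if there is none. From now on,
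\[
\A=\E_1\cdots\E_{j-1},\qquad\X=\E_j\cdots\E_n,\qquad D(y)=X(y)^\X.
\]
Then $\F=\A\X$, each $D(y)$ lies in $\A$, and no group in $\A$ has $T$ as a section. A normal subgroup of an overgroup of $N$ either contains some $T_i$ or centralizes $N$. Consequently,
\begin{equation}\label{noA}
\text{if $N\leq H\leq G$, then $H$ has no nontrivial normal subgroup in $\A$.}
\end{equation}

\begin{lemma}
The element $x$ does not normalize every $T_i$.
\end{lemma}

\begin{proof}
Suppose that $x$ lies in $B=\bigcap_iN_G(T_i)$. Then $M$ is the product of the $G$-conjugates of $\gen{x^B}$, and these are normal in $B$. So $\gen{x^B}\notin\F$, which forces $B=G$. Hence $k=1$ and $T\leq G\leq\Aut(T)$.

By Theorem~\ref{quoted}(i), there is an element $y$ with $T\leq\gen{x,y}$. Then $T\leq X(y)$, and $D(y)=1$ by \eqref{noA}. Thus $T$ and $\gen x$ both lie in $\X$. In particular, $j\leq n$.

By Theorem~\ref{quoted}(iv), $G$ has a normal subgroup $G_0\geq T$ such that $G_0/T$ is a solvable $\pi(T)$-group and $G/G_0$ is cyclic. The class $\E_j$ contains $T$, and hence the cyclic groups of order $p$ for $p\in\pi(T)$. So $G_0\in\E_j$, and
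\[
M\leq G_0\gen x\in\E_j\X=\X\subseteq\F,
\]
a contradiction.
\end{proof}

\begin{lemma}
There is an element $y\in G$ such that $D(y)\not\leq N$ and $G=\gen{x,y}N$.
\end{lemma}

\begin{proof}
If $j=n+1$, then $x\in D(y)\setminus N$ for every $y$. If $j\leq n$, then $M/N\notin\X$, since otherwise $M\in\E_j\X\subseteq\F$. In this case Theorem~\ref{B}, applied to $G/N$ and $\X$, gives an element $y$ with $D(y)\not\leq N$.

Put $H=\gen{x,y}N$. If $H\neq G$, then $\gen{x^H}\in\F$. Its $\X$-residual is then a normal subgroup of $H$ that lies in $\A$ and contains $D(y)$. This contradicts \eqref{noA}.
\end{proof}

Fix such an element $y$ and put $E=D(y)N$. Then $N<E\unlhd G$, and $D(yv)N=E$ for all $v\in N$. Let $\Lambda$ be the set defined in Lemma~\ref{diag}.

Let $v$ be one of the elements counted in Lemma~\ref{good}, and write $K=\gen{x,yv}$ and $D=D(yv)$. Since $D\unlhd K$, the image of $N_D(T_1)$ in $\Aut(T_1)$ is normalized by $\Inn(T_1)$. This image does not contain $\Inn(T_1)$, because $D\in\A$. It is therefore trivial. As $K$ is transitive on the factors of $N$, we obtain $N_D(T_i)=C_D(T_i)$ for all $i$. In particular $D\cap N=1$, so $D$ is a point of $\Lambda$ fixed by $K$.

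Lemmas~\ref{count}, \ref{good} and \ref{diag} now give $\frac{53}{90}\leq\frac4{15}$. This contradiction proves Theorem~\ref{B}.

\section{Proof of the Corollaries}

We first record the connection with implicit operations; compare \cite{AMSV}.

\begin{lemma}\label{binary}
Let $\F$ be a Fitting pseudovariety. If the $\F$-radical has an $r$-ary characterization, and $x\in\gen{x,y_2,\dots,y_r}_\F$ for all $y_2,\dots,y_r\in G$, then $x\in G_\F$. The $\F$-radical has a binary characterization if and only if \eqref{star} holds.
\end{lemma}

\begin{proof}
Let $W$ be an $r$-ary characterization. Applying it in $\gen{x,y_2,\dots,y_r}$ gives $w(x,y_2,\dots,y_r)=1$ for all $w\in W$. Applying it in $G$ then gives $x\in G_\F$. Taking $r=2$, we see that a binary characterization implies \eqref{star}.

Conversely, let $A$ be the closed normal closure of $a$ in the free profinite group on $a$ and $b$. Let $W$ be the smallest closed normal subgroup of $A$ with pro-$\F$ quotient. The homomorphism given by $a\mapsto x$ and $b\mapsto y$ maps $W$ onto $\gen{x^{\gen y}}^\F$. So $W$ defines the set of locally $\F$-radical elements, and under \eqref{star} this set is $G_\F$.
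\end{proof}

For Corollary~\ref{negative}, take a group $G\notin\F$ whose $r$-generator subgroups all lie in $\F$, and an element $x\in G\setminus G_\F$. Lemma~\ref{binary} gives (1), and the conjugacy class of $x$ gives (2).

Finally we prove Corollary~\ref{solvable}. By the theorem of Bryce and Cossey \cite{BC1,BC2}, a subgroup-closed Fitting class $\F$ of solvable groups is a saturated formation. Let $f$ be its canonical local definition. Thus $H\in\F$ if and only if $H/O_{p',p}(H)\in f(p)$ for every prime $p$ dividing $|H|$. Each $f(p)$ is either empty or again a Fitting pseudovariety of solvable groups \cite[IV.3.16]{DH}.

We claim that, for every such $\F$ and every group $M\notin\F$, some product of extension-closed pseudovarieties contains $\F$ but not $M$. We use induction on $|M|$, and write $\GG_\pi$ for the class of $\pi$-groups. If $M$ is not solvable, take the class of solvable groups. Otherwise choose a prime $p$ dividing $|M|$ with $M/O_{p',p}(M)\notin f(p)$. If $f(p)$ is empty, take $\GG_{p'}$. If not, then $O_{p',p}(M)\neq1$, so by induction some product $\X$ contains $f(p)$ but not $M/O_{p',p}(M)$. Then $\GG_{p'}\GG_p\X$ contains $\F$ but not $M$. This proves the claim.

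Now let $x\in G\setminus G_\F$. By the claim, there is a product $\mathfrak Y\supseteq\F$ of extension-closed pseudovarieties that does not contain $\gen{x^G}$. Theorem~\ref{B} gives an element $y\in G$ with $\gen{x^{\gen y}}\notin\mathfrak Y$. Hence $x$ is not locally $\F$-radical. So \eqref{star} holds, and Lemma~\ref{binary} supplies the binary characterization.

\end{document}
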